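# Minimum volumes and volume gaps in noncommutative space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euclidean volume of a $k$-simplex in a $d$-dimensional space with constant coordinate commutators $i\theta_{\mu\nu}$, for all $k$, $d$ and $\theta$. We prove that a minimum-volume principle holds exactly when $2k\le\operatorname{rank}\theta$, and we compute the minimum. Triangles therefore have a minimum area once the rank is at least four, although they have none in the Moyal plane. For larger $k$ and invertible $\theta$, zero is an eigenvalue, isolated by a gap that we determine exactly. For non-invertible $\theta$ the spectrum is a half-line. We also show that a gap does not imply discreteness: the volume eigenvalues of tetrahedra in four dimensions accumulate.

---

Noncommuting coordinates are often expected to forbid arbitrarily small lengths, areas and volumes. The simplest setting in which to test this expectation is that of the canonical spaces

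$$[X_\mu,X_\nu]=i\theta_{\mu\nu},\qquad \mu,\nu=1,\dots,d, \tag{1}$$

with $\theta$ a constant real antisymmetric matrix. Even here, the spectra of geometric observables have been worked out only in low dimension.

For the Moyal plane, $d=2$, Romero, Santiago and Vergara [1] assigned to a disc the area $\pi(X_1^2+X_2^2)$, which has a positive minimum. Amelino-Camelia, Gubitosi and Mercati [2] replaced this by the determinant formula for a triangle with three independent vertices. They found the spectrum $\frac{\sqrt3}{2}|\theta|\,j$, with $j=0,1,2,\dots$, and contrasted it with the spectrum $4|\theta|(j+\frac12)$ of the squared distance. The plane thus has a minimum distance and no minimum area.

The closest later work known to us is that of Bahns, Doplicher, Fredenhagen and Piacitelli [3], on the four-dimensional quantum spacetime of Ref. [4]. They obtained positive lower bounds for areas, for the Euclidean length of the 3-volume vector, and for the 4-volume, whose spectrum they computed. Their area and volume operators are ordered products of edge vectors. These are not Hermitian, and they contain commutator terms that are absent from the determinant of Ref. [2]. Their area bound comes from such a term.

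Here we keep the Hermitian, permutation-invariant prescription of Ref. [2] and treat every simplex in every space (1). The main results are the exact minimum (15), the exact gap (20), and the spectrum (22) for non-invertible $\theta$.

Write the nonzero eigenvalues of $\theta$ as $\pm i\theta_\alpha$, with $\theta_1\ge\dots\ge\theta_n>0$, so that $\operatorname{rank}\theta=2n$. The uncertainty relations suggest part of the answer. At most $d-n$ independent coordinates commute, so the vertices can be confined sharply to a plane of dimension $n$, but to no smaller one. One expects that simplices with $k>n$ can collapse. This heuristic neither excludes other ways of collapsing when $k\le n$ nor says whether a gap exists, and we shall not rely on it.

Let $X^{(0)},\dots,X^{(k)}$ be mutually commuting copies of (1), with $1\le k\le d$. Classically, the squared volume of a simplex is the sum of the squared volumes of its projections onto the coordinate $k$-planes. We accordingly define

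$$V^2=\frac1{k!^2}\sum_{\mu_1<\dots<\mu_k}\left(\det\begin{bmatrix}X^{(0)}_{\mu_1}&\cdots&X^{(0)}_{\mu_k}&1\\ \vdots&&\vdots&\vdots\\ X^{(k)}_{\mu_1}&\cdots&X^{(k)}_{\mu_k}&1\end{bmatrix}\right)^{2}. \tag{2}$$

Each term of a determinant takes one factor from each vertex, so there is no ordering ambiguity. The operator is invariant under translations and under permutations of the vertices. For $d=2$ it gives the squared distance and squared area of Ref. [2].

Multiply each matrix in (2) on the left by an orthogonal matrix whose first row is $(1,\dots,1)/\sqrt{k+1}$. With the factors kept in column order, this changes the determinant at most by a sign. The last column becomes $(\sqrt{k+1},0,\dots,0)^T$. The other $k$ rows define vectors $u^{(i)}$ that are again independent copies of (1). The barycentre drops out, and we ignore it from now on. Thus

$$V^2=\frac{k+1}{k!^2}\,D,\qquad D=\sum_{\mu_1<\dots<\mu_k}\big(\det[u^{(i)}_{\mu_j}]\big)^2. \tag{3}$$

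We handle these determinants with anticommuting variables $\eta_i,\xi_i$, $i=1,\dots,k$, which commute with all operators. The use of two such sets, and of the $SL_2$ symmetry that mixes them, is borrowed from the work of Itoh and Umeda on Capelli identities [5].

Let $*$ reverse products, take adjoints of operators, and exchange $\eta_i$ with $\xi_i$. Let $\langle\cdot\rangle$ be the linear map that sends each product $\prod_{i\in S}\xi_i\eta_i$ to $1$, including the empty product. It sends every monomial with an unpaired variable to $0$, and leaves operator coefficients untouched. For $Y=\sum_SY_S\eta_S$, where $\eta_S$ is the ordered product over a subset $S$, put

$$|Y|^2\equiv\langle Y^*Y\rangle=\sum_SY_S^\dagger Y_S\ge0. \tag{4}$$

The elements $\chi_\mu=\sum_iu^{(i)}_\mu\eta_i$ anticommute, because $\{\chi_\mu,\chi_\nu\}=i\theta_{\mu\nu}\sum_i\eta_i^2=0$. We have $D=\sum_{\mu_1<\dots<\mu_k}|\chi_{\mu_1}\cdots\chi_{\mu_k}|^2$. Any unitary change of basis among the $\chi_\mu$ acts unitarily on their $k$-fold products, and so leaves $D$ unchanged. In particular we may bring $\theta$ to its block normal form.

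Suppose first that $\theta$ is invertible, so that $d=2n$. We use the Fock representation on polynomials in variables $z_{i\alpha}$, with $\partial_{i\alpha}=z_{i\alpha}^\dagger$ and

$$u^{(i)}_{2\alpha-1}=\sqrt{\theta_\alpha/2}\,(z_{i\alpha}+\partial_{i\alpha}),\qquad u^{(i)}_{2\alpha}=i\sqrt{\theta_\alpha/2}\,(z_{i\alpha}-\partial_{i\alpha}).$$

We call $\alpha\in[n]=\{1,\dots,n\}$ a mode, and set

$$a_\alpha=\sum_iz_{i\alpha}\eta_i,\qquad b_\alpha=\sum_i\partial_{i\alpha}\eta_i .$$

The combinations $(\chi_{2\alpha-1}\mp i\chi_{2\alpha})/\sqrt2$ equal $\sqrt{\theta_\alpha}\,a_\alpha$ and $\sqrt{\theta_\alpha}\,b_\alpha$. Writing $a_I$, $b_I$, $\theta_I$ for products over $I\subset[n]$, we obtain

$$D=\sum_{|I|+|J|=k}\theta_I\theta_J\,|a_Ib_J|^2. \tag{5}$$

Every term commutes with the degree $N=\sum z_{i\alpha}\partial_{i\alpha}$. Hence $D$ is a direct sum of finite Hermitian matrices. It is essentially self-adjoint on polynomials and has a basis of polynomial eigenvectors. The inequalities below hold in each degree.

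All our bounds come from one reordering identity. Let $0\le2r\le k$ and $m=k-2r$. Let $\Omega$ be a set of $k-r$ modes, and put $L=\sum_{\alpha\in\Omega}a_\alpha b_\alpha$. We claim that

$$\sum_{\substack{J\subset\Omega\\|J|=r}}|a_\Omega b_J|^2=\sum_{\substack{K\subset\Omega\\|K|\le m}}(m-|K|)!\;\Big|\,b_K\,\frac{L^r}{r!}\Big|^2 . \tag{6}$$

For $r=0$ this is the normal-ordered form of $\det\partial\,\det z$, a relative of the classical Capelli identity. We do not know of an earlier statement for general $r$. What matters is that every term on the right is nonnegative.

To prove (6), put $\tau=\sum_i\xi_i\eta_i$. It commutes with everything, and

$$\langle\tau Z\rangle=(k-p)\langle Z\rangle \tag{7}$$

when $Z$ has degree $2p$ in the anticommuting variables. The only nonzero anticommutators among $a,b,a^*,b^*$ are

$$\{a_\alpha^*,a_\alpha\}=\tau,\qquad\{b_\alpha^*,b_\alpha\}=-\tau. \tag{8}$$

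We need two symmetries of $\langle\cdot\rangle$. First, it is invariant under the automorphism $\xi_i\mapsto\eta_i$, $\eta_i\mapsto-\xi_i$. This automorphism exchanges $L$ with $L^*$, and sends $A_\alpha=a_\alpha^*a_\alpha$ to $-b_\alpha b_\alpha^*=\tau+B_\alpha$, where $B_\alpha=b_\alpha^*b_\alpha$.

Second, let $\kappa$ be the derivation $\xi_i\mapsto\eta_i$, $\eta_i\mapsto0$. Then $\kappa\tau=0$, and $\langle\kappa Z\rangle=0$ for every $Z$, since $\kappa$ always leaves an unpaired variable. For $\alpha\in\Omega$, Eq. (8) gives $[L,a_\alpha^*]=-\tau b_\alpha$ and $[L,b_\alpha^*]=-\tau a_\alpha$, while $L$ commutes with $a_\alpha$ and $b_\alpha$. So $[L,Z]=-\kappa(\tau Z)$ for every $Z$ in the algebra generated by these four kinds of elements and $\tau$. For such $Z$ it follows that

$$\langle LZ\rangle=\langle ZL\rangle. \tag{9}$$

Now $L^r/r!$ is the sum of the products $\prod_{\alpha\in J}a_\alpha b_\alpha$ over $|J|=r$. Multiplication by $a_{\Omega\setminus J}$ kills all of them but one, so $a_\Omega b_J=\pm a_{\Omega\setminus J}L^r/r!$. Let $e_j$ denote the elementary symmetric polynomials, here taken over $\alpha\in\Omega$. Then $r!^2$ times the left side of (6) equals

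$$\langle L^{*r}e_m(A_\alpha)L^r\rangle=\langle L^re_m(\tau+B_\alpha)L^{*r}\rangle=\langle e_m(\tau+B_\alpha)L^{*r}L^r\rangle, \tag{10}$$

by the automorphism and then by (9).

The $B_\alpha$ commute, with $B_\alpha^2=-\tau B_\alpha$ and $(\tau+B_\alpha)^2=\tau(\tau+B_\alpha)$. Setting $B=\sum_{\alpha\in\Omega}B_\alpha$, induction on $j$ gives

$$e_j(B_\alpha)=\frac1{j!}\prod_{i=0}^{j-1}(B+i\tau),\qquad e_j(\tau+B_\alpha)=\frac1{j!}\prod_{i=0}^{j-1}\big(B+(k-r-i)\tau\big). \tag{11}$$

Equation (8) also gives $BL^*=L^*(B-\tau)$. Therefore

$$e_m(\tau+B_\alpha)L^{*r}=L^{*r}\,\frac1{m!}\prod_{i=1}^m(B+i\tau)=L^{*r}\sum_{j=0}^m\tau^{m-j}e_j(B_\alpha). \tag{12}$$

The last step is the homogeneous form of $\binom{x+m}{m}=\sum_{j=0}^m\binom{x+j-1}{j}$. Finally, $L^{*r}e_j(B_\alpha)L^r$ has degree $2(2r+j)$, so (7) yields

$$\langle\tau^{m-j}L^{*r}e_j(B_\alpha)L^r\rangle=(m-j)!\sum_{|K|=j}|b_KL^r|^2 . \tag{13}$$

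Inserting (12) and (13) in (10) proves (6).

Consider now $k\le n$. Keep only the terms of (5) with $J=\emptyset$, and apply (6) to each, with $r=0$ and $\Omega=I$. Retain the terms with $|K|\le1$, and note that $\sum_\alpha|b_\alpha|^2=N$. This gives

$$D\ge k!\,e_k(\theta_1,\dots,\theta_n)+(k-1)!\,\theta_n^k\,N. \tag{14}$$

Every discarded term annihilates the constant polynomial, which is therefore the unique ground state. Since the degree spaces are finite-dimensional, (14) also shows that the eigenvalues tend to infinity. We conclude that **for $k\le n$ the spectrum is discrete, with finite multiplicities, and has the positive minimum**

$$\boxed{\,V^2_{\min}=\frac{k+1}{k!}\,e_k(\theta_1,\dots,\theta_n).\,} \tag{15}$$

Next let $n<k\le2n$. Take $\Omega=[n]$, $r=k-n$ and $m=2n-k$. Let $J_0=\{m+1,\dots,n\}$ label the $r$ smallest $\theta_\alpha$. Keep only the terms of (5) with $I=[n]$, and then only the term of (6) with $K=\emptyset$. We find

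$$D\ge m!\,\theta_{[n]}\theta_{J_0}\,P_r,\qquad P_r=|L^r/r!|^2. \tag{16}$$

The operators $D$ and $P_r$ have the same kernel. One inclusion follows from (16). For the other we use the Lefschetz isomorphism: in an exterior algebra on generators $a_1,b_1,\dots,a_n,b_n$, multiplication by $(\sum a_\alpha b_\alpha)^r$ maps degree $n-r$ onto degree $n+r$. Every $a_Ib_J$ in (5) thus has the form $YL^r$, and it annihilates any vector annihilated by $P_r$.

The spectrum of $P_r$ is known. We have $L=\sum_{i<j}\ell_{ij}\eta_i\eta_j$, where $\ell_{ij}=\sum_\alpha(z_{i\alpha}\partial_{j\alpha}-z_{j\alpha}\partial_{i\alpha})$ generate rotations of the index $i$. So $P_r$ is an $O(k)$-invariant element of degree $2r$ in the enveloping algebra of $so(k)$.

Put $h=\lfloor k/2\rfloor$, and label representations by integer highest weights $\lambda_1\ge\dots\ge\lambda_h\ge0$. For even $k$ the sign of the last label is immaterial. Let $\rho_i=k/2-i$ and $l_i=\lambda_i+\rho_i$. Molev and Nazarov [6, Proposition 2.2 and Corollary 2.5] prove the following. An $O(k)$-invariant element of degree at most $2r$ that vanishes in every representation with $\lambda_r=0$ has eigenvalues equal to a fixed multiple of

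$$p_r(\lambda)=\sum_{1\le i_1<\dots<i_r\le h}\ \prod_{j=1}^r\big(l_{i_j}^2-\rho_{i_j+r-j}^2\big). \tag{17}$$

This applies to $P_r$. A weight with $q$ nonzero labels occurs in the polynomials in $q$ modes, its highest vector being a product of leading minors of the matrix $(z_{2j-1,\alpha}+iz_{2j,\alpha})$. For $q<r$ we have $L^r=0$ on those polynomials. The multiple is $1$, because the leading part of $P_r$ is the sum of the squared moduli of the $2r\times2r$ sub-Pfaffians of $(\ell_{ij})$. On the Cartan subalgebra this sum is $e_r(\lambda_1^2,\dots,\lambda_h^2)$.

All factors in (17) are nonnegative. If $\lambda_r=0$, the last factor of each term vanishes. If $\lambda_r\ge1$, the term with $i_j=j$ gives

$$p_r(\lambda)\ge\prod_{j=1}^r\big((\rho_j+1)^2-\rho_r^2\big)=\prod_{j=1}^r(r-j+1)(n-j+1)=\frac{r!\,n!}{m!}. \tag{18}$$

Equality holds for $\lambda=(1^r)$, the weight of antisymmetric tensors of rank $r$. By (16), every nonzero eigenvalue of $D$ is at least $r!\,n!\,\theta_{[n]}\theta_{J_0}$.

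To see that this bound is attained, let $\psi$ depend only on the modes in $J_0$. Then $b_J\psi=0$ unless $J\subset J_0$. So only $(I,J)=([n],J_0)$ contributes in (5), and only $J=J_0$ on the left of (6). Moreover $b_\beta L^r\psi=0$ for every $\beta$. If $\beta\notin J_0$ this holds because $b_\beta$ commutes with $L$ and kills $\psi$. If $\beta\in J_0$ it holds because $L^r\psi$ already contains the factor $b_\beta$. Hence $D\psi=m!\,\theta_{[n]}\theta_{J_0}P_r\psi$. The states

$$\psi_t=\Big(\sum_iz_{in}^2\Big)^t\det[z_{i\alpha}]_{i\le r,\ \alpha\in J_0},\qquad t=0,1,2,\dots, \tag{19}$$

are of this kind, and they transform as antisymmetric tensors of rank $r$. They therefore saturate the bound.

We conclude that **for $n<k\le2n=d$ zero is an eigenvalue, whose eigenspace consists of the $so(k)$ components with $\lambda_{k-n}=0$, and the least positive point of the spectrum is**

$$\boxed{\,V^2_{\rm gap}=\frac{(k+1)\,n!\,(k-n)!}{k!^2}\ \prod_{\alpha=1}^n\theta_\alpha\prod_{\alpha=2n-k+1}^n\theta_\alpha .\,} \tag{20}$$

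It is an eigenvalue of infinite multiplicity.

For $k=2n$ the sum (5) has a single term, and $D=\theta_{[n]}^2P_n$. Every $\lambda$ occurs and $\rho_n=0$, so the full spectrum is

$$V=\frac{\sqrt{2n+1}}{(2n)!}\,\theta_1\cdots\theta_n\ l_1l_2\cdots l_n,\qquad l_1>\dots>l_n\ge0,\quad l_i\in\mathbb Z. \tag{21}$$

The triangle spectrum of Ref. [2] is the case $n=1$.

We turn to non-invertible $\theta$, so that $d>2n$. The central coordinates act by multiplication and take all real values. Denote the central components of $u^{(i)}$ by $v_{i\gamma}$, and put $c_\gamma=\sum_iv_{i\gamma}\eta_i$. Then $D$ is the direct integral over $v$ of

$$D(v)=\sum_{|C|+|I|+|J|=k}\theta_I\theta_J\,|c_Ca_Ib_J|^2\ \ge\ D(0).$$

In each degree $D(v)$ is a finite matrix depending continuously on $v$. The spectrum of $D$ is therefore the closure of the union of the spectra of the $D(v)$. Write $D_j$ for the operator (5) built from the first $j$ vectors $u^{(i)}$. Then $D(0)=D_k$, which vanishes if $k>2n$. We show that every value above the bottom of the spectrum of $D_k$ is reached.

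For $k\le2n$ take $c_1=s\eta_k$ and the other $c_\gamma$ zero, so that $D(v)=D_k+s^2D_{k-1}$. If $k\le n$, the constant polynomial has eigenvalue $k!\,e_k+s^2(k-1)!\,e_{k-1}$. This sweeps out $[k!\,e_k,\infty)$.

If $n<k\le2n$, expanding the determinants along their last row shows that $\ker D_{k-1}\subset\ker D_k$. Consider the polynomials of degree $r-1$ that are orthogonal to $\ker D_{k-1}$. This space is invariant under both operators, and $D_{k-1}$ is strictly positive on it. It contains the state (19) for $k-1$ vectors and $t=0$, which we read as the constant polynomial when $r=1$. That state involves only $r-1$ modes, so $D_k$ annihilates it. The lowest eigenvalue of $D_k+s^2D_{k-1}$ on this space therefore runs continuously from $0$ to $\infty$.

If $k>2n$, take $c_\gamma=s\eta_{2n+\gamma}$ for $\gamma\le k-2n$ and the others zero. Then $D(v)=s^{2(k-2n)}D_{2n}$, with $D_{2n}\ne0$ (and $D_0=1$). The eigenvalues again fill $[0,\infty)$.

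We conclude that **for non-invertible $\theta$ the spectrum is a half-line,**

$$\boxed{\,\operatorname{spec}V^2=\Big[\frac{k+1}{k!}\,e_k(\theta_1,\dots,\theta_n),\ \infty\Big),\,} \tag{22}$$

where $e_k=0$ for $k>n$. In three spatial dimensions, for instance, every nonnegative area and every nonnegative volume belongs to the spectrum.

For invertible $\theta$, Eqs. (14) and (21) show that the spectrum is a discrete set when $k\le n$ or $k=2n$. This can fail in between, and it always fails in the first intermediate case, the tetrahedron in four dimensions. There, write $x=(z_{i2})$, $y=(z_{i1})$ and $w=x\times y$. Put $T_x=w\cdot\partial_x$ and $T_y=w\cdot\partial_y$, with adjoints $x\cdot(\partial_x\times\partial_y)$ and $y\cdot(\partial_x\times\partial_y)$. Equation (5) becomes

$$D=\theta_1\theta_2\,(\theta_2S_x+\theta_1S_y),\qquad S_x=\{T_x^\dagger,T_x\},\quad S_y=\{T_y^\dagger,T_y\}.$$

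For $t\ge1$ let $f=y_3(x^2)^t$ and $g=x_3(x\cdot y)(x^2)^{t-1}$. Direct differentiation gives

$$S_xf=0,\qquad S_xg=3g-f,\qquad S_yf=(4t+2)f-4tg,\qquad S_yg=g-f.$$

So $D$ has eigenvalues $\theta_1\theta_2E$, where

$$(E-2\theta_2)\big(\theta_2+(4t+3)\theta_1-E\big)=2(\theta_1^2-\theta_2^2).$$

If $\theta_1>\theta_2$, the smaller root exceeds $2\theta_2$ and tends to it as $t\to\infty$. The value (20) is then itself an accumulation point.

If $\theta_1=\theta_2$, Eq. (6) gives $D=\theta_1^3(P_1+2W)$, with $W=T_xT_x^\dagger+T_yT_y^\dagger$. Take $F=(x_1+ix_2)^2(x^2)^{t-1}w^2$ and $G=(w_1+iw_2)^2(x^2)^t$. Both have spin two, so $P_1=6$ on them. Differentiation gives

$$WF=4F-4G,\qquad WG=4tF+(8t+18)G.$$

The eigenvalues $4t+11-\sqrt{(4t+5)^2+24}$ of $W$ tend to $6$ without reaching it. Hence $18\theta_1^3$ is an accumulation point for $D$.

In four dimensions with invertible $\theta$, the results read as follows.

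| Simplex | Is zero in the spectrum? | Least positive $V^2$ | Is the spectrum a discrete set? |
|---|---|---|---|
| Segment | No | $2(\theta_1+\theta_2)$ | Yes |
| Triangle | No | $\frac32\theta_1\theta_2$ | Yes |
| Tetrahedron | Yes | $\frac29\theta_1\theta_2^2$ | No |
| 4-simplex | Yes | $\frac5{144}\theta_1^2\theta_2^2$ | Yes |

For $\theta_1=\theta_2=1$ the first row agrees with the distance bound of Ref. [3]. In the model of Ref. [4] the commutators are central and satisfy $\theta_1\theta_2=\lambda_P^4$. The second row then gives the same minimum Euclidean area, $\sqrt{3/2}\,\lambda_P^2$, for every value of the commutators.

Reference [2] observed that a minimum length does not entail a minimum area. Equations (15), (20) and (22) turn that observation into an exact criterion: a canonical space has a minimum $k$-volume if and only if $2k\le\operatorname{rank}\theta$. They also show, with the tetrahedron example, that a minimum, a gap above zero and a discrete spectrum are three different properties. We have used the Euclidean metric throughout, and we have not determined all the higher eigenvalues when $k<2n$. Whether the eigenvalues accumulate for every $n<k<2n$ in dimension greater than four remains open.
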